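\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\frakH}{\mathfrak{H}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\nusup}{\nu^{\sup}}
\newcommand{\nuinf}{\nu^{\inf}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Random Walks on CAT(0) Cube Complexes]{A Short Proof of Boundary Convergence for Random Walks on CAT(0) Cube Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fern\'os, L\'ecureux and Math\'eus proved that a random walk on a group acting essentially and nonelementarily on a finite-dimensional CAT(0) cube complex converges to the Roller boundary. We prove this one half-space at a time, using a bounded martingale, Ramsey's theorem and the Flipping Lemma. The argument involves no Poisson boundary, no strongly separated hyperplanes and no decomposition into irreducible factors. We then derive their theorems on the drift, the visual boundary and regular elements.
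\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\G$ be a countable group, and let $\mu$ be a probability measure on $\G$ which is \emph{admissible}: its support generates $\G$ as a semigroup. Multiplying independent elements $g_1,g_2,\dots$ of law $\mu$ gives the random walk $Z_n=g_1\cdots g_n$. When $\G$ acts on a space with a base point $o$, one asks whether $Z_no$ converges to a point at infinity.

The question goes back to Furstenberg \cite{Furstenberg}. It has a positive answer for nonelementary actions on trees (Cartwright and Soardi \cite{CS89}), for hyperbolic groups (Kaimanovich \cite{Kaimanovich}), and for nonelementary actions on separable hyperbolic spaces (Maher and Tiozzo \cite{MT}). For CAT(0) cube complexes, stationary measures and boundary maps were studied by Nevo and Sageev \cite{NS}, by Chatterji, Fern\'os and Iozzi \cite{CFI}, and by Fern\'os \cite{Fernos}. Convergence of the walk itself is the main theorem of Fern\'os, L\'ecureux and Math\'eus \cite[Theorem 1.1]{FLM}. Our purpose is to give a short proof of it.

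\begin{theorem}\label{main}
Let $\G$ act essentially and nonelementarily on a finite-dimensional CAT(0) cube complex $X$, and let $\mu$ be admissible. Almost surely there is a point $\xi$ of the Roller boundary such that $Z_no\to\xi$ for every vertex $o$.
\end{theorem}

As in \cite{FLM}, there is no moment condition, the complex need not be locally finite, and the action need not be proper. The additional assumption made there, that $\G$ preserves each irreducible factor of $X$, is not needed.

The proof in \cite{FLM} starts from the boundary map of \cite{CFI,Fernos} and the regularity of its values. It uses isometric ergodicity of the Poisson boundary to show that the stationary measure is unique, and then passes from measures to orbits by describing strata of the Roller boundary through descending chains of half-spaces. For irreducible complexes, a second route is to apply \cite{MT} to Hagen's contact graph \cite{Hagen}, whose Gromov boundary is identified with the set of regular points in \cite{FLM2}. More recently, Bader and Taller \cite{BT} proved uniqueness of the stationary measure for a large class of compact median algebras, also through the ergodic theory of Poisson boundaries. There are general results for actions with rank one or contracting isometries as well, due to Le Bars \cite{LeBars} and Choi \cite{Choi}. We use none of these results.

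The other theorems in the introduction of \cite{FLM} follow quickly once Theorem \ref{main} is known, and we include their proofs. We keep the hypotheses of Theorem \ref{main}, and write $d$ for the combinatorial distance.

\begin{theorem}\label{drift}
There is $c>0$ such that $\liminf_n d(o,Z_no)/n\geq c$ almost surely. In particular the drift is positive when $\mu$ has finite first moment.
\end{theorem}

\begin{theorem}\label{visual}
If $X$ is irreducible, then almost surely $\xi$ is a regular point and $Z_no$ converges in the visual boundary.
\end{theorem}

\begin{theorem}\label{regular}
If $X$ is irreducible, then almost surely the set of $n$ for which $Z_n$ is a contracting isometry has density one. For general $X$, some element of $\G$ preserves every irreducible factor and is contracting on each of them.
\end{theorem}

Here is the idea of the proof of Theorem \ref{main}. Take any stationary measure $\nu$ on the Roller compactification, and a half-space $h$. The martingale $\nu(Z_n^{-1}h)$ has a limit. If the walk visits $h$ infinitely often, then infinitely many of the half-spaces $Z_n^{-1}h$ contain $o$, and Ramsey's theorem forces this limit to be $\sup_g\nu(gh)$. If the walk visits the complement of $h$ infinitely often, the limit is $\inf_g\nu(gh)$. These two numbers differ, so the walk settles on one side of $h$.

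This comparison is the contribution of the present paper, and its ingredients are familiar. Applying martingale convergence to stationary measures is Furstenberg's method. The refinement in Lemma \ref{harmonic} is classical, see Guivarc'h and Raugi \cite{GR}. Ramsey's theorem is a standard tool for hyperplanes, see \cite[Lemma 2.1]{CS}, and half-spaces of measure $1/2$ are prominent in \cite{CFI,Fernos}. Beyond textbook facts, the only result quoted in the proof is the Flipping Lemma of Caprace and Sageev \cite{CS}, a purely geometric statement which also belongs to the background of \cite{FLM}.

The proof of Theorem \ref{main} is complete at the end of Section \ref{sec:roller}. The remaining sections treat Theorems \ref{drift}--\ref{regular}.

\section{Preliminaries on Random Walks}

\subsection{Harmonic Functions}

We put $Z_0=e$. A bounded function $\varphi$ on $\G$ is \emph{harmonic} if $\varphi(g)=\sum_{g'}\mu(g')\varphi(gg')$ for all $g\in\G$.

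\begin{lemma}\label{harmonic}
Let $\varphi:\G\to[0,1]$ be harmonic. Almost surely there is a number $L$ such that $\varphi(Z_ng)\to L$ for every $g\in\G$.
\end{lemma}

\begin{proof}
The bounded martingale $M_n=\varphi(Z_n)$ converges almost surely; let $L$ be its limit. Given $g$, choose $m$ with $p=\Ps(Z_m=g)>0$. Since $Z_n^{-1}Z_{n+m}$ is independent of $Z_n$ and equals $g$ with probability $p$,
\[
p\;\EE\big(\varphi(Z_ng)-M_n\big)^2\leq \EE(M_{n+m}-M_n)^2=\EE M_{n+m}^2-\EE M_n^2 .
\]
Summed over $n$, the right side telescopes and is at most $m$. Thus $\sum_n(\varphi(Z_ng)-M_n)^2$ is almost surely finite, and $\varphi(Z_ng)\to L$.
\end{proof}

\subsection{Stationary Measures}

Let $\G$ act by homeomorphisms on a compact metrizable space $K$. A probability measure $\nu$ on $K$ is \emph{stationary} if $\nu(A)=\sum_g\mu(g)\nu(g^{-1}A)$ for every Borel set $A$. The function $g\mapsto\nu(g^{-1}A)$ is then harmonic. Stationary measures exist, as limit points of the averages $\frac1N\sum_{n<N}\mu^{*n}*\delta_x$ for any $x\in K$.

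\begin{lemma}\label{stationary}
Let $\nu$ be stationary. Then $\G$ preserves the $\nu$-null sets. If $\nu$ has an atom, then $\G$ has a finite orbit in $K$.
\end{lemma}

\begin{proof}
The first claim follows from $\nu(A)\geq\Ps(Z_m=g)\,\nu(g^{-1}A)$ and admissibility. For the second, let $F$ be the finite set of atoms of largest mass. As $\nu(\{x\})$ is an average of the numbers $\nu(\{g^{-1}x\})$, we have $g^{-1}F\subset F$, hence $gF=F$, for every $g$ in the support of $\mu$.
\end{proof}

\section{Preliminaries on CAT(0) Cube Complexes}

\subsection{Half-Spaces and the Roller Boundary}

Let $X$ be a CAT(0) cube complex of dimension $D<\infty$. Unless we mention the CAT(0) metric, we identify $X$ with its set of vertices. Each hyperplane $\hat h$ divides $X$ into two half-spaces $h$ and $h^*$. The set of all half-spaces is denoted by $\frakH$. Two half-spaces $h,k$ are \emph{transverse} if each of $h,h^*$ meets each of $k,k^*$. We need two basic facts \cite{Sageev}.
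\begin{itemize}
\item The number of half-spaces containing a vertex $x$ and missing a vertex $y$ is $d(x,y)$. In particular it is finite.
\item A family of pairwise transverse half-spaces has at most $D$ members.
\end{itemize}
By the first fact, a vertex belongs to only finitely many terms of a strictly decreasing sequence $k_1\supsetneq k_2\supsetneq\cdots$ of half-spaces, since all the terms miss a fixed vertex of $k_1^*$.

Sending a vertex to the set of half-spaces which contain it embeds $X$ in $2^{\frakH}$. The closure of the image is the \emph{Roller compactification} $\Xb$, and $\partial X=\Xb\setminus X$ is the \emph{Roller boundary}. Each half-space extends to a clopen subset of $\Xb$, which we denote by the same letter. Since $X$ is dense, inclusion and disjointness of half-spaces mean the same in $X$ and in $\Xb$. A sequence converges in $\Xb$ if and only if, for every $h$, it is eventually in $h$ or eventually in $h^*$.

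\begin{lemma}\label{ramsey}
Let $(k_n)$ be a sequence of half-spaces which all contain a vertex $o$. Then some subsequence is nondecreasing, or some subsequence has pairwise disjoint complements.
\end{lemma}

\begin{proof}
For $i<j$ the half-spaces $k_i$ and $k_j$ meet, so one of the following holds:
\[
k_i\subset k_j,\qquad k_i^*\cap k_j^*=\varnothing,\qquad k_i\supsetneq k_j,\qquad k_i\text{ is transverse to }k_j.
\]
By Ramsey's theorem, the same relation holds for all pairs in some infinite subsequence. It is not the third, because all terms contain $o$, and it is not the fourth, because $D<\infty$.
\end{proof}

\subsection{Essential and Nonelementary Actions}

An action of $\G$ on $X$ by automorphisms is \emph{nonelementary} if it has no finite orbit in $X$ or in the visual boundary of $X$. It is \emph{essential} if, for every half-space $h$, the orbit $\G o$ of some (equivalently, any) vertex contains points of $h$ arbitrarily far from $h^*$. From now on we assume both properties.

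Every hyperplane then separates two points of $\G o$, so $\frakH$ is countable and $\Xb$ is metrizable. The set $X$ is countable too, since a vertex is determined by the finitely many hyperplanes separating it from $o$.

Both properties pass to a subgroup $\G_0$ of finite index; for essentiality, note that $\G o$ lies in a bounded neighborhood of $\G_0o$. The Flipping Lemma \cite[\S1.2]{CS} says that a group acting essentially on $X$, with no fixed point in the visual boundary, can move any half-space into its complement. We use it in the following form.

\begin{lemma}[Caprace--Sageev]\label{flip}
For every half-space $h$ and every subgroup $\G_0<\G$ of finite index, there is $g\in\G_0$ with $gh\cap h=\varnothing$.
\end{lemma}

Consequently $\G$ has no finite orbit in $\Xb$: if $\G_0$ fixed a point of $h$, all the $\G_0$-translates of $h$ would contain that point. By Lemma \ref{stationary}, \emph{stationary measures on $\Xb$ have no atoms}.

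\section{Convergence to the Roller Boundary}\label{sec:roller}

Fix any stationary measure $\nu$ on $\Xb$. For a half-space $h$, put
\[
\nuinf(h)=\inf_{g\in\G}\nu(gh),\qquad \nusup(h)=\sup_{g\in\G}\nu(gh).
\]

\begin{proposition}\label{gap}
We have $\nuinf(h)<\nusup(h)$ for every half-space $h$.
\end{proposition}

\begin{proof}
Suppose that all translates of $h$ have the same measure $t$. Lemma \ref{flip}, applied to $h$ and to $h^*$, gives $t\leq1/2$ and $1-t\leq1/2$. So all translates of $h$ and of $h^*$ have measure $1/2$.

If two such half-spaces $k,k'$ are not transverse, then one of $k,k^*$ is contained in one of $k',k'^*$. Hence $k$ agrees with $k'$ or with $k'^*$ up to a null set. The translates of $h$ therefore fall into at most $2D$ classes modulo null sets. By Lemma \ref{stationary}, $\G$ permutes these classes, so the stabilizer $\G_0$ of the class of $h$ has finite index. But $\nu(gh\cap h)=1/2$ for every $g\in\G_0$, which contradicts Lemma \ref{flip}.
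\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{harmonic} to the countably many harmonic functions $g\mapsto\nu(g^{-1}h)$. Almost surely, there are numbers $L(h)$ such that
\begin{equation}\label{limit}
\nu(gZ_n^{-1}h)\longrightarrow L(h)\qquad\text{for all }g\in\G\text{ and }h\in\frakH.
\end{equation}
Fix a sample path with this property, a vertex $o$ and a half-space $h$. We claim that
\begin{equation}\label{upper}
Z_no\in h\text{ for infinitely many }n\quad\Longrightarrow\quad L(h)\geq\nusup(h).
\end{equation}
For those $n$, the half-space $k_n=Z_n^{-1}h$ contains $o$. Let $(k_{n_i})$ be a subsequence given by Lemma \ref{ramsey}. If it is nondecreasing, then \eqref{limit} gives $L(h)\geq\nu(gk_{n_1})$ for every $g\in\G$. Since $k_{n_1}$ is a translate of $h$, this says that $L(h)\geq\nusup(h)$. If instead the complements are pairwise disjoint, then $\nu(k_{n_i}^*)\to0$, so $L(h)=1$. This proves \eqref{upper}.

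Since $L(h^*)=1-L(h)$ and $\nusup(h^*)=1-\nuinf(h)$, the claim for $h^*$ reads
\begin{equation}\label{lower}
Z_no\in h^*\text{ for infinitely many }n\quad\Longrightarrow\quad L(h)\leq\nuinf(h).
\end{equation}
By Proposition \ref{gap}, the conclusions of \eqref{upper} and \eqref{lower} are incompatible. So $Z_no$ is eventually in $h$ if $L(h)\geq\nusup(h)$, and eventually in $h^*$ otherwise. Thus $Z_no$ converges to a point $\xi\in\Xb$, and this description of $\xi$ does not involve $o$.

Finally, $\xi=g_1\xi'$, where $\xi'=\lim_n g_2\cdots g_no$ is independent of $g_1$ and has the same law as $\xi$. This law is therefore stationary, and so has no atoms. As $X$ is countable, $\xi\in\partial X$ almost surely.
\end{proof}

\begin{remark}
In \cite[Theorem 8.1]{FLM} the limit is identified with the value of an equivariant map defined on the Poisson boundary. This also follows from the proof above. Such a map gives a random point $\eta=\eta(g_1,g_2,\dots)$ of $\Xb$ with $\eta=g_1\eta(g_2,g_3,\dots)$ almost surely. Its law is stationary, and we may take it as $\nu$. Then $\nu(Z_n^{-1}h)=\Ps(\eta\in h\mid g_1,\dots,g_n)$, so $L(h)$ is almost surely the indicator of the event $\eta\in h$. If $\xi\in h$, then $L(h)\geq\nusup(h)>0$, so $\eta\in h$. Hence $\eta=\xi$ almost surely.
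\end{remark}

\section{Positivity of the Drift}\label{sec:drift}

For the remaining results we run the walk in both directions of time, as in \cite{Kaimanovich}. Let $\omega=(g_n)_{n\in\Z}$ be independent elements of law $\mu$, and define $Z_n$ for all $n\in\Z$ by $Z_0=e$ and $Z_n=Z_{n-1}g_n$. Then $(Z_{-n})_{n\geq0}$ is a random walk for the admissible measure $\check\mu(g)=\mu(g^{-1})$. Theorem \ref{main} gives two independent points
\[
\xi_\pm=\lim_{n\to\pm\infty}Z_no,
\]
with nonatomic laws $\nu_\pm$. By Proposition \ref{gap} and Lemma \ref{stationary}, every half-space has positive measure for both $\nu_+$ and $\nu_-$. The shift $\theta:(g_n)\mapsto(g_{n+1})$ and its positive powers are ergodic, and
\[
Z_n\circ\theta^m=Z_m^{-1}Z_{m+n},\qquad \xi_\pm\circ\theta^m=Z_m^{-1}\xi_\pm .
\]

The next argument is modeled on the Kesten--Spitzer--Whitman count of the range of a transient walk \cite{Spitzer}. For linear progress without moments in hyperbolic spaces, see \cite{MT,Gouezel}.

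\begin{proof}[Proof of Theorem \ref{drift}]
Fix a half-space $h$. Let $E_N$ be the event that $Z_no\in h$ and $Z_{-n}o\in h^*$ for all $n\geq N$. Its probability increases to $\nu_+(h)\nu_-(h^*)>0$, so we can fix $N\geq1$ with $\Ps(E_N)>0$.

Consider the multiples $m$ of $2N$ for which $\theta^m\omega\in E_N$. For such $m$, the half-space $Z_mh$ contains $Z_no$ when $n\geq m+N$ and misses it when $n\leq m-N$. These half-spaces are distinct: if $m<m'$, then $Z_{m+N}o$ lies in $Z_mh$ but not in $Z_{m'}h$. Those with $N\leq m\leq n-N$ contain $Z_no$ and miss $o$, so their number is at most $d(o,Z_no)$. Birkhoff's theorem for $\theta^{2N}$ now gives
\[
\liminf_{n\to\infty}\frac{d(o,Z_no)}{n}\geq\frac{\Ps(E_N)}{2N}.
\]
When $\mu$ has finite first moment, the limit exists by Kingman's theorem.
\end{proof}

\section{Convergence to the Visual Boundary}\label{sec:visual}

In this section $X$ is irreducible, that is, not a nontrivial product.

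\subsection{Strongly Separated Half-Spaces}

Following Behrstock and Charney \cite{BC}, half-spaces $a\subsetneq b$ are called \emph{strongly separated} if no half-space is transverse to both. Equivalently, for every half-space $k$,
\begin{equation}\label{ss}
\text{if $k$ meets both $a$ and $b^*$, then $k^*$ misses $a$ or $b^*$.}
\end{equation}
The property persists when $a$ is made smaller or $b$ larger. A point of $\Xb$ is \emph{regular} if it lies in all the terms of a strictly decreasing sequence of pairwise strongly separated half-spaces \cite[Proposition 7.4]{Fernos}.

We quote two more results of Caprace and Sageev \cite[\S1.2]{CS}, both valid under our hypotheses. By their Irreducibility Criterion, there is a strongly separated pair $a\subsetneq b$. By their Double Skewering Lemma, there is $\gamma\in\G$ with $\gamma b\subsetneq a$. Setting $h_i=\gamma^ib$, we obtain pairwise strongly separated half-spaces
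\[
h_0\supsetneq h_1\supsetneq h_2\supsetneq h_3.
\]
The following lemma plays the role of \cite[Lemma 7.8]{Fernos}.

\begin{lemma}\label{chain}
Almost surely there are $\gamma_1,\gamma_2,\ldots\in\G$ such that the half-spaces $k_j=\gamma_jh_1$ satisfy
\[
\xi_+\in k_{j+1}\subset\gamma_jh_3\subset k_j,\qquad \xi_-\notin k_j
\]
for all $j$. They are pairwise strongly separated, and $\bigcap_jk_j=\{\xi_+\}$.
\end{lemma}

\begin{proof}
Call $m>0$ \emph{good} if $\xi_+\in Z_mh_3$ and $\xi_-\in Z_mh_0^*$. Since $\nu_+(h_3)\nu_-(h_0^*)>0$, Birkhoff's theorem gives infinitely many good $m$.

Let $k$ be a half-space containing $\xi_+$ but not $\xi_-$. Choose vertices $x\in h_1$ and $y\in h_0^*$. For large $m$, Theorem \ref{main} puts $Z_mx$ and $Z_my$ in $k$, so $k$ meets both $Z_mh_1$ and $Z_mh_0^*$. If $m$ is also good, then $k^*$ meets $Z_mh_0^*$ at $\xi_-$, and \eqref{ss} gives $Z_mh_1\subset k$.

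Now let $\gamma_1=Z_m$ for any good $m$. Given $\gamma_j$, apply the last paragraph to $k=\gamma_jh_3$, and let $\gamma_{j+1}=Z_m$ for a large good $m$. This yields the displayed relations, and they imply strong separation.

Suppose that a half-space $k$ separates two points of $\bigcap_jk_j$. For large $j$, the half-space $k_j^*$ contains a given vertex of $k$ and a given vertex of $k^*$. Then $k$ and $k^*$ each meet both $k_{j+1}$ and $k_j^*$, contrary to \eqref{ss}.
\end{proof}

\subsection{Geodesics}

We now use the CAT(0) metric $d'$ on the whole complex. It is complete and quasi-isometric to $d$, and the vertices of a half-space span a convex subcomplex. The next lemma is a version of the bridge lemmas of \cite{BC,CFI}.

\begin{lemma}\label{bridge}
There is a bounded subset $A$ of the hyperplane $\hat h_2$ which meets every CAT(0) geodesic from a vertex of $h_1^*$ to a vertex of $h_3$.
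\end{lemma}

\begin{proof}
Let $[x,y]$ be such a geodesic, and let $z$ be a point where it meets $\hat h_2$. The smallest cube containing $z$ has an edge $[u,v]$ dual to $\hat h_2$, with $u\in h_2$. By convexity, a half-space containing $x$ and $y$ contains $u$. Let $x',y',z',u',v'$ be the corresponding points for a second geodesic.

Suppose that a half-space $k$ contains $u$ but not $u'$. Then $\hat k\neq\hat h_2$, so $v\in k$ and $v'\in k^*$. Thus $k$ and $k^*$ each meet both $h_2$ and $h_2^*$. By \eqref{ss}, each of $h_3$ and $h_1^*$ lies on a single side of $\hat k$. They lie on opposite sides, since otherwise $x,y,x',y'$, and with them $u$ and $u'$, would all be on the same side. Hence $\hat k$ separates $x$ from $y$. It follows that $d(u,u')\leq d(x,y)$. Keeping the first geodesic fixed, we see that $z'$ stays in a bounded set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{visual}]
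Lemma \ref{chain} shows that $\xi=\xi_+$ is regular. Let $C$ be the diameter of $A$, and let $r_j=d'(o,\gamma_jA)$. The set $\gamma_jA$ lies within distance $\sqrt D$ of $k_j$, and $d(o,k_j)\to\infty$, so $r_j\to\infty$.

Let $c_n$ be the unit speed geodesic from $o$ to $Z_no$. Fix $j$ so large that $o\in\gamma_jh_1^*$. For all large $n$ we have $Z_no\in\gamma_jh_3$, so $c_n$ meets $\gamma_jA$. Any two of these geodesics are therefore within $2C$ of each other at some time $s\geq r_j$. By convexity of the metric,
\[
d'(c_n(t),c_m(t))\leq 2Ct/r_j\qquad\text{for $t\leq r_j$ and all large $n,m$.}
\]
Letting $j\to\infty$ and using completeness, we find that $c_n$ converges uniformly on bounded intervals to a geodesic ray. This is convergence of $Z_no$ to a point of the visual boundary.
\end{proof}

\section{Regular Elements}

A hyperbolic isometry is \emph{contracting} if it has an axis onto which all balls disjoint from the axis project with uniformly bounded diameter. We use the criterion of \cite[Lemma 6.2]{CS}: if $a\subsetneq b$ are strongly separated and $gb\subsetneq a$, then $g$ is contracting. The argument below follows that of \cite{FLM}, except that applying Birkhoff's theorem to $\xi_-$ avoids any appeal to uniqueness of the stationary measure.

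\begin{proof}[Proof of Theorem \ref{regular}]
First let $X$ be irreducible. Recall that $Z_n^{-1}\xi_-=\xi_-\circ\theta^n$. So almost surely, for every half-space $k$, the set of $n$ with $Z_n^{-1}\xi_-\in k$ has density $\nu_-(k)$.

Take the chain $(k_j)$ of Lemma \ref{chain}, fix $j$, and choose vertices $x\in k_j$ and $y\in k_j^*$. Let $n$ be large enough that $Z_nx$ and $Z_ny$ lie in $k_{j+2}$, and suppose that $Z_n^{-1}\xi_-\in k_j^*$. Then $Z_nk_j^*$ meets $k_{j+2}$ at $Z_ny$ and meets $k_{j+1}^*$ at $\xi_-$, while $Z_nk_j$ meets $k_{j+2}$ at $Z_nx$. By \eqref{ss}, $Z_nk_j\subset k_{j+1}$. The inclusion is strict, because $Z_ny\in k_{j+1}\setminus Z_nk_j$. Hence $Z_n$ is contracting.

The set of $n$ for which $Z_n$ is contracting thus has lower density at least $\nu_-(k_j^*)$, for every $j$. These numbers tend to $1-\nu_-(\{\xi_+\})=1$.

In general, $X$ is a product of finitely many irreducible factors, which are permuted by $\G$ \cite[Proposition 2.6]{CS}. Let $\G_0$ be the finite index subgroup preserving each of them. It acts essentially and nonelementarily on each factor, since the half-spaces and the visual boundary of a factor embed equivariantly in those of $X$. Run any admissible random walk on $\G_0$. For each factor, the times at which the walk is contracting on that factor have density one, and finitely many sets of density one have a common element.
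\end{proof}

\end{document}
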